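\documentclass{article}

\usepackage{latexsym,amsthm,amsmath,amssymb}

\newcommand{\sat}{{\rm sat}}
\newcommand{\gain}{{\rm gain}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CSPA}[1]{\mbox{\textsc{CSP-A}$(#1)$}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{New Lower Bounds for Max-CSP and a Dichotomy for its Parameterization Above the Tight Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finite constraint language $\Gamma$ there is a largest number $\rho$ such that, in each instance of total weight $w$, constraints of weight at least $\rho w$ can be satisfied together. Mahajan, Raman and Sikdar (J. Comput. Syst. Sci. 75, 2009) asked for a characterization of the problems that are fixed-parameter tractable (FPT) when parameterized above such a tight bound. We give this characterization for Boolean Max-CSP, where a constraint may repeat a variable but must be satisfiable. If $\Gamma$ meets four explicit conditions, then deciding whether weight $\rho w+1$ can be reached is NP-complete. For every other $\Gamma$, deciding whether weight $\rho w+k$ can be reached takes time $2^{O(k)}$ times a polynomial.

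The algorithms come from two improvements of the bound $\rho w$. For every Boolean language with $\rho\notin\{1/2,1\}$ we add a term linear in the number of variables that affect the objective, and obtain a kernel with $O(k)$ variables. Over any finite domain, if $\rho$ is irrational or $\Gamma$ is a single predicate with $\rho<1$, we add a term of order $\sqrt w$, and obtain a kernel with $O(k^2)$ constraints. Our starting point is the treatment of the golden ratio bound for Max-SAT by Crowston, Gutin, Jones and Yeo (Algorithmica 64, 2012).
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $D$ be a finite set of values. A \emph{language} $\Gamma$ is a nonempty finite set of satisfiable predicates over $D$, and it is \emph{Boolean} if $D=\{0,1\}$. An instance $I$ of Max-CSP$(\Gamma)$ is a set of constraints with positive integer weights, each applying a predicate of $\Gamma$ to a tuple of distinct variables. (Repeated variables are treated below.) We write $w(I)$ for the total weight and $\sat(I)$ for the largest weight satisfied by one assignment. Let $\rho=\rho(\Gamma)$ be the largest real such that $\sat(I)\ge\rho\, w(I)$ for all $I$.

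For Max-Cut we have $\rho=1/2$, and a uniformly random assignment attains this bound. In general the assignment has to be biased. For the predicate ``exactly one of $x,y,z$'' we have $\rho=4/9$, whereas the uniform assignment gives $3/8$. For $\{x,\ \bar x\vee\bar y\}$, $\rho$ is the Lieberherr-Specker constant $(\sqrt5-1)/2$ \cite{LS81}, and for $\{x\wedge y\wedge z,\ x\oplus y\}$ it is $6\sqrt3-10$. These constants were studied systematically by Lieberherr \cite{L82}. We consider the following problem.

\begin{quote}
$\CSPA{\Gamma}$\\
\emph{Instance:} An instance $I$ of Max-CSP$(\Gamma)$ and an integer $k\ge0$.\\
\emph{Parameter:} $k$.\\
\emph{Question:} Is $\sat(I)\ge\rho\,w(I)+k$?
\end{quote}

Parameterizations of this kind go back to Mahajan and Raman \cite{MR99}; see \cite{GM22} for a survey. Mahajan, Raman and Sikdar \cite{MRS09} asked whether one can characterize the problems that are FPT above a tight bound. For Boolean constraints, the case in which the uniform assignment attains $\rho$ is well understood. Alon et al.\ \cite{AGKSY11} proved that it is FPT, and Kim and Williams \cite{KW11} and Crowston et al.\ \cite{CFG11} reduced the number of variables to $O(k)$. For tight bounds that require a bias, the results we know concern particular problems. Crowston, Gutin, Jones and Yeo \cite{CGJY12} dealt with the Lieberherr-Specker bound for CNF formulas without conflicting unit clauses, and Gutin et al.\ \cite{GJSY13} with the bound $2/3$ for 3-satisfiable formulas.

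The argument of \cite{CGJY12} has two steps. First, superfluous variables are removed by a matching autarky. Second, each surviving variable is shown to add a fixed constant to the tight bound, even though that bound is irrational. Hence a {\sc no}-instance has only $O(k)$ surviving variables. We carry this scheme over to general languages. Since constraints can now cancel one another, the variables that survive are the \emph{essential} ones, those on which the satisfied weight really depends. Let $\nu(I)$ be their number. We prove that
\[
\sat(I)\ge\rho\,w(I)+c\,\nu(I)
\]
for every Boolean language with $\rho\notin\{1/2,1\}$, and for many other languages; here $c>0$ depends only on $\Gamma$. The central lemma of \cite{CGJY12} is an inequality of this form for $\{x,\ \bar x\vee\bar y\}$, with the best possible $c$. We also prove that
\[
\sat(I)\ge\rho\,w(I)+c\sqrt{w(I)}
\]
over any finite domain, whenever $\rho$ is irrational or no predicate is satisfied by a constant assignment. In particular, an irrational tight bound always gives an FPT problem.

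Our main result is a dichotomy. As is customary in the classification of CSPs, it allows a constraint to repeat a variable. We exclude unsatisfiable constraints, such as loops in Max-Cut, since they would force $\rho=0$. Formally, we replace $\Gamma$ by the language $\Gamma^*$ that consists of $\Gamma$ and all satisfiable predicates obtained from its members by identifying variables.

Let $\zero$ and $\one$ be the two constant Boolean assignments, and call a predicate $f$ \emph{one-sided} if $f(\zero)\ne f(\one)$. A \emph{pure conjunction} is a predicate $\bigwedge_{i\in B}x_i$ or $\bigwedge_{i\in B}\bar x_i$, where $B$ is a nonempty set of its arguments. We prove that $\CSPA{\Gamma^*}$ is NP-complete for $k=1$ if the following four conditions hold, and is FPT otherwise.

\begin{enumerate}
\item[(C1)] Every predicate of $\Gamma$ is satisfied by $\zero$ or by $\one$.
\item[(C2)] Neither $\zero$ nor $\one$ satisfies all predicates of $\Gamma$.
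\item[(C3)] Some one-sided predicate of $\Gamma$ is falsified both by an assignment $a$ and by its complement $\bar a$.
\item[(C4)] Some one-sided predicate of $\Gamma$ is not a pure conjunction.
\end{enumerate}

For example, $\{x\vee y,\ \bar x\wedge\bar y\}$ meets all four conditions. The question of \cite{MRS09} concerns optimization problems in general. We settle it for Boolean Max-CSP in the above sense; over larger domains we obtain only sufficient conditions for tractability.

Section \ref{sec:term} fixes notation and recalls a formula for $\rho$. In Section \ref{sec:bounds} we derive the two lower bounds from two lemmas on integer-valued functions of low degree, and we prove these lemmas in Section \ref{sec:lemmas}. Section \ref{sec:fpt} contains the kernels and the dichotomy, and Section \ref{sec:disc} lists what remains open.

\section{Additional Terminology, Notation and Basic Results}\label{sec:term}

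The language $\Gamma$ is fixed throughout, $r$ is its largest arity, and all implicit constants may depend on $\Gamma$. For an instance $I$ with variable set $V$, let $F_I:D^V\to\mathbb{Z}$ map an assignment to the weight it satisfies. A variable is \emph{essential} for a function $F$ if changing that variable alone can change the value of $F$. We write $\nu(F)$ for the number of essential variables, so that $\nu(I)=\nu(F_I)$. A function has \emph{degree at most $r$} if it is a sum of real functions that each depend on at most $r$ variables.

Fix a value $0\in D$. Every real function on $D^V$ is a unique linear combination of the \emph{monomials} $\prod_{i\in A}[x_i=a_i]$, where $A\subseteq V$ and all $a_i\ne0$. A variable is essential if and only if it occurs in a monomial with a nonzero coefficient. Expanding each constraint separately, we can therefore find the essential variables of $F_I$ in polynomial time.

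For a probability distribution $p$ on $D$, let $f(p)$ be the probability that the predicate $f$ holds when its arguments are drawn independently from $p$. A \emph{strategy} $\mu$ is a list of distributions $p_1,\dots,p_s$ with positive probabilities $\mu_1,\dots,\mu_s$ that sum to 1. It picks $p_t$ with probability $\mu_t$ and then draws all variables independently from $p_t$. So it satisfies $f$ with probability $f(\mu)=\sum_t\mu_tf(p_t)$. A \emph{profile} $\lambda$ is a probability distribution on $\Gamma$, and we put $\lambda(p)=\sum_f\lambda_ff(p)$. The next lemma is essentially due to Lieberherr \cite{L82}.

\begin{lemma}\label{lem:rho}
We have $\rho=\max_\mu\min_{f\in\Gamma}f(\mu)=\min_\lambda\max_p\lambda(p)$. The number $\rho$ is positive and algebraic.
\end{lemma}
\begin{proof}
The vectors $(f(\mu))_{f\in\Gamma}$ form the convex hull of a compact set. By the minimax theorem the two expressions exist and have a common value $\rho'$. A maximizing strategy satisfies expected weight at least $\rho'w(I)$, so $\rho\ge\rho'$.

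For the converse, let $\epsilon>0$ and choose a rational profile $\lambda$ with $\max_p\lambda(p)<\rho'+\epsilon$. Take $n$ variables and apply each $f$ with $\lambda_f>0$ to all tuples of distinct variables. Give these constraints equal weights, scaled so that $f$ carries a fraction $\lambda_f$ of the total. An assignment whose values have frequencies $p$ satisfies a fraction at most $\lambda(p)+r^2/n$ of the weight. Hence $\rho\le\rho'$.

The uniform distribution shows that $\rho>0$. The formula $\min_\lambda\max_p\lambda(p)$ defines $\rho$ in the first-order theory of the reals, so $\rho$ is algebraic by Tarski's theorem.
\end{proof}

In particular, $\rho\,w(I)+k$ can be compared with an integer in polynomial time. A strategy is \emph{optimal} if $f(\mu)\ge\rho$ for all $f\in\Gamma$. Let $S_t\subseteq D$ denote the support of $p_t$. We call $\mu$ \emph{full} if $S_t=D$ for some $t$. A profile $\lambda$ is \emph{flat for $\mu$} if $\lambda(q)=\rho$ for every $t$ and every distribution $q$ supported within $S_t$.

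A parameterized problem is \emph{FPT} if it can be solved in time $g(k)|I|^{O(1)}$ for a computable function $g$. A \emph{kernel} is an equivalent instance of the same problem, computed in polynomial time, whose size and parameter are bounded by a computable function of $k$. A decidable problem with a kernel is FPT.

\section{New Lower Bounds for $\sat(I)$}\label{sec:bounds}

Let $p$ be a distribution on a finite set $S$ that gives every element probability at least $\delta>0$. For $F:S^V\to\mathbb{R}$, let $\E F$ be the mean of $F$ when the variables are drawn independently from $p$, and put
\[
\gain(F)=\max F-\E F .
\]
Both bounds rest on the following lemmas, whose proofs are postponed to the next section. The probabilities in $p$ may be irrational.

\begin{lemma}\label{lem:linear}
There is a constant $K=K(r,\delta)$ such that $\nu(F)\le K\,\gain(F)$ for every $F:S^V\to\mathbb{Z}$ of degree at most $r$.
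\end{lemma}

\begin{lemma}\label{lem:quad}
There is a constant $K'=K'(r,\delta)$ such that $|F(x)-\E F|\le K'\,\gain(F)^2$ for every $F:S^V\to\mathbb{Z}$ of degree at most $r$ and every $x\in S^V$.
\end{lemma}

Fix an optimal strategy $\mu$ and an instance $I$. Write $w=w(I)$ and $e=\sat(I)-\rho w$. Let $F_t$ be the restriction of $F_I$ to $S_t^V$, with its mean and gain taken with respect to $p_t$. Optimality gives $\sum_t\mu_t\E F_t\ge\rho w$, that is, $\sum_t\mu_t(\sat(I)-\E F_t)\le e$. Every term of this sum is nonnegative, so $0\le\sat(I)-\E F_t\le e/\mu_t$. It follows that for all $t$,
\begin{equation}\label{eq:phase}
\gain(F_t)\le e/\mu_t\qquad\mbox{and}\qquad|\E F_t-\rho w|\le e/\mu_t .
\end{equation}

\begin{theorem}\label{thm:linear}
If $\Gamma$ has a full optimal strategy, then there is $c>0$ such that $\sat(I)\ge\rho\,w(I)+c\,\nu(I)$ for all $I$.
\end{theorem}
\begin{proof}
Choose $t$ with $S_t=D$. Then $F_t=F_I$, and Lemma \ref{lem:linear} and (\ref{eq:phase}) give $\nu(I)\le Ke/\mu_t$.
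\end{proof}

\begin{theorem}\label{thm:sqrt}
If $\Gamma$ has an optimal strategy for which no profile is flat, then there is $c>0$ such that $\sat(I)\ge\rho\,w(I)+c\sqrt{w(I)}$ for all $I$.
\end{theorem}
\begin{proof}
Let $Q$ be the set of distributions supported within one of the sets $S_t$. The function $\lambda\mapsto\max_{q\in Q}|\lambda(q)-\rho|$ is continuous and has no zero. By compactness it is bounded below by some $\eta>0$.

Assume $w\ge1$. By Lemma \ref{lem:quad} and (\ref{eq:phase}), there is a constant $C$ such that
\[
|F_I(x)-\rho w|\le C(e+e^2)\qquad\mbox{for all $t$ and all $x\in S_t^V$.}
\]
Let $\lambda_f$ be the fraction of the weight of $I$ carried by the predicate $f$. If the variables are drawn independently from $q\in Q$, the mean of $F_I$ is $w\lambda(q)$. Thus $w|\lambda(q)-\rho|\le C(e+e^2)$ for all $q\in Q$, and so $\eta w\le C(e+e^2)$.

If $e\ge1$, this gives $e\ge\sqrt{\eta w/(2C)}$. If $e<1$, it gives $e\ge\eta w/(2C)\ge\eta\sqrt w/(2C)$.
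\end{proof}

The hypotheses of the two theorems can often be read off from $\rho$ or from the values of the predicates at constant assignments.

\begin{lemma}\label{lem:when}
Let $\mu$ be an optimal strategy for $\Gamma$.
\begin{enumerate}
\item[(a)] If $\Gamma$ is Boolean, and either $\rho\notin\{1/2,1\}$ or {\rm(C1)} fails, then $\mu$ is full.
\item[(b)] If $\rho$ is irrational, or no predicate of $\Gamma$ is satisfied by a constant assignment, then no profile is flat for $\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $\mu$ is not full. Then it outputs $\one$ with some probability $\theta$ and $\zero$ otherwise. As $\rho>0$, Condition (C1) holds. If (C2) fails, then $\rho=1$. If (C2) holds, some predicate has $f(\mu)=\theta$ and another has $f(\mu)=1-\theta$, so $\rho\le1/2$. The choice $\theta=1/2$ shows that $\rho\ge1/2$.

(b) Suppose that some profile is flat. Taking for $q$ the point mass at a value $a\in S_1$, we see from $\rho>0$ that the constant assignment $a$ satisfies some predicate.

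It remains to show that $\rho$ is rational. With $Q$ as above, let $P$ be the set of pairs $(\lambda,\theta)$ in which $\lambda$ is a profile and $\lambda(q)=\theta$ for all $q\in Q$. By continuity it suffices to impose these equations for rational $q$. They are then linear equations with rational coefficients, so $P$ is a rational polytope. Every $(\lambda,\theta)\in P$ satisfies
\[
\theta=\sum_t\mu_t\lambda(p_t)=\sum_f\lambda_ff(\mu)\ge\rho ,
\]
and a flat profile attains equality. Hence $\rho$ is the minimum of $\theta$ over $P$, which is rational.
\end{proof}

\section{Proofs of Lemmas \ref{lem:linear} and \ref{lem:quad}}\label{sec:lemmas}

We use the Efron-Stein decomposition \cite[Section 8.3]{OD14}. Every $F:S^V\to\mathbb{R}$ can be written uniquely as $F=\sum_{A\subseteq V}F_A$, where $F_A$ depends only on the variables in $A$ and becomes zero when any one of them is averaged over $p$. The components are pairwise orthogonal and $F_\emptyset=\E F$. The function $F$ has degree at most $r$ if and only if $F_A=0$ whenever $|A|>r$. With $\|G\|_2^2=\E G^2$, we have
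\begin{equation}\label{eq:norms}
\|F_A\|_2^2\ge\delta^{|A|}\|F_A\|_\infty^2 .
\end{equation}

Call a nonempty set $A$ a \emph{peak} of $F$ if $F_A\ne0$ and $F_B=0$ for all $B\supsetneq A$. When $p$ is irrational, a nonzero component of an integer-valued function can be arbitrarily small. The next lemma shows that this cannot happen at a peak.

\begin{lemma}\label{lem:peak}
\begin{enumerate}
\item[(a)] If $F$ is integer-valued and $A$ is a peak of $F$, then $\|F_A\|_\infty\ge2^{-|A|}$.
\item[(b)] If $F\ne0$ has degree at most $d$, then $\Pr[F(x)\ne0]\ge\delta^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a peak of $F$, and fix arbitrary values for the variables outside $A$. For $a,b\in S^A$ and a function $G$, put
\[
\partial_{a,b}G=\sum_{B\subseteq A}(-1)^{|B|}\,G(\mbox{$b$ on $B$, $a$ on $A\setminus B$}).
\]
This sum is zero if $G$ does not depend on some variable of $A$. Since $A$ is a peak, $\partial_{a,b}F=\partial_{a,b}F_A$. If the entries of $b$ are drawn independently from $p$, the mean of $\partial_{a,b}F_A$ is $F_A(a)$, because each term with $B\ne\emptyset$ has mean zero. As $F_A\ne0$, there are $a,b$ with
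\[
\partial_{a,b}F=\partial_{a,b}F_A\ne0 .
\]

In (a) this number is an integer, so $1\le2^{|A|}\|F_A\|_\infty$.

In (b) we may assume that $F$ is not constant, so that it has a peak $A$, and $|A|\le d$. Whatever the values outside $A$, we have just seen that some assignment to $A$ makes $F$ nonzero. This assignment has probability at least $\delta^{d}$.
\end{proof}

The proof of Lemma \ref{lem:linear} takes a maximal matching among the largest peaks. Each member of the matching contributes a constant to the gain. Assigning the matched variables at random lowers the degree, and induction then accounts for the other variables. Related choices of non-interfering terms were made for the uniform Boolean distribution in \cite{KW11,CFG11}.

\medskip
\noindent\emph{Proof of Lemma \ref{lem:linear}:}
Put $K_0=0$ and $K_r=r(2/\delta)^r+K_{r-1}/\delta^{r-1}$. We show by induction on $r$ that $\nu(F)\le K_r\,\gain(F)$. For $r=0$ the function is constant, so let $r\ge1$.

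Let $A_1,\dots,A_m$ be a maximal family of pairwise disjoint sets of size $r$ with $F_{A_j}\ne0$; possibly $m=0$. Each $A_j$ is a peak. Let $U=A_1\cup\dots\cup A_m$.

\medskip
{\bf The variables in $U$.} Define
\[
h=\prod_{j=1}^m\Big(1+\frac{F_{A_j}}{\|F_{A_j}\|_\infty}\Big).
\]
Then $h\ge0$. The factors are independent and have mean 1, so $\E h=1$. Therefore $\max F\ge\E[hF]$.

Expand the product. A product of two or more of the functions $F_{A_j}$ is equal to its own component on the union of the corresponding sets. This union has more than $r$ elements, so the product is orthogonal to $F$. Using (\ref{eq:norms}) and Lemma \ref{lem:peak}(a), we get
\begin{equation}\label{eq:matched}
\gain(F)\ge\E[hF]-\E F=\sum_{j=1}^m\frac{\|F_{A_j}\|_2^2}{\|F_{A_j}\|_\infty}\ge m(\delta/2)^r .
\end{equation}

{\bf The variables outside $U$.} Draw the values $y\in S^U$ independently from $p$, and let $F^y$ be the resulting function of the other variables. It is integer-valued. By maximality, $U$ meets every set $A$ of size $r$ with $F_A\ne0$, so $F^y$ has degree at most $r-1$.

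Let $i\notin U$ be essential for $F$. There are $a,b\in S$ such that the function $F|_{x_i=a}-F|_{x_i=b}$ is not identically zero, and this function has degree at most $r-1$. Fix the variables outside $U\cup\{i\}$ so that it remains a nonzero function of $y$. By Lemma \ref{lem:peak}(b), it is nonzero at $y$ with probability at least $\delta^{r-1}$, and in that event $i$ is essential for $F^y$.

Since $\max F^y\le\max F$ and $\E F^y$ has mean $\E F$, we have $\E_y\,\gain(F^y)\le\gain(F)$. The induction hypothesis now gives
\begin{equation}\label{eq:unmatched}
\delta^{r-1}(\nu(F)-rm)\le\E_y\,\nu(F^y)\le K_{r-1}\,\gain(F).
\end{equation}

By (\ref{eq:matched}) and (\ref{eq:unmatched}), $\nu(F)\le rm+K_{r-1}\gain(F)/\delta^{r-1}\le K_r\,\gain(F)$.
\qed

\medskip
For Lemma \ref{lem:quad} we combine Lemma \ref{lem:peak} with the fourth moment method. This method was brought to the area in \cite{GKSY11,AGKSY11}, and it was used together with the Efron-Stein decomposition in \cite{MMZ15}. We need the following hypercontractive inequality \cite[Theorem 10.21]{OD14}: every $X:S^V\to\mathbb{R}$ of degree at most $r$ satisfies
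\begin{equation}\label{eq:hyper}
\E X^4\le(9/\delta)^r(\E X^2)^2 .
\end{equation}

\noindent\emph{Proof of Lemma \ref{lem:quad}:}
Let $X=F-\E F$ and $\sigma^2=\E X^2=\sum_{A\ne\emptyset}\|F_A\|_2^2$. We may assume that $\sigma>0$.

By (\ref{eq:norms}) and Lemma \ref{lem:peak}(a), each peak contributes at least $(\delta/4)^r$ to $\sigma^2$. Every nonempty $A$ with $F_A\ne0$ is contained in a peak, and a peak has at most $2^r$ subsets. So the number $N$ of such sets $A$ is at most $(8/\delta)^r\sigma^2$. By (\ref{eq:norms}) and the Cauchy-Schwarz inequality,
\[
\|X\|_\infty\le\delta^{-r/2}\sum_{A\ne\emptyset}\|F_A\|_2\le\delta^{-r/2}\sqrt N\,\sigma\le(\sqrt8/\delta)^r\sigma^2 .
\]

H\"older's inequality gives $\sigma^6\le(\E|X|)^2\,\E X^4$. Since $\E X=0$, we have $\E|X|=2\,\E\max(X,0)\le2\,\gain(F)$. With (\ref{eq:hyper}) we obtain $\sigma^2\le4(9/\delta)^r\gain(F)^2$. Thus $K'=4(26/\delta^2)^r$ suffices.
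\qed

\section{Parameterized Complexity Results}\label{sec:fpt}

We first turn the two lower bounds into kernels. Whenever an instance is decided, the kernelization outputs a fixed instance with the same answer.

\begin{theorem}\label{thm:kernel1}
If $\Gamma$ has a full optimal strategy, then $\CSPA{\Gamma}$ has a kernel with $O(k)$ variables and can be solved in time $2^{O(k)}|I|^{O(1)}$. This applies to every Boolean language with $\rho\notin\{1/2,1\}$.
\end{theorem}
\begin{proof}
Find the essential variables of $F_I$. If $c\,\nu(I)\ge k$, the answer is {\sc yes} by Theorem \ref{thm:linear}. Otherwise $\nu(I)<k/c$, and trying all assignments to the essential variables gives the stated running time.

For the kernel we must remove the set $Z$ of inessential variables without leaving the language $\Gamma$. Introduce new variables $z_1,\dots,z_r$. Consider a constraint of weight $\omega$ that contains exactly $j$ variables from $Z$. Replace it by $r!/(r-j)!$ constraints of weight $(r-j)!\,\omega$, one for each injective substitution of new variables for these $j$ variables. The resulting instance $I'$ has $n'\le\nu(I)+r$ variables, and $w(I')=r!\,w(I)$.

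We claim that $F_{I'}=r!\,F_I$. Define a linear map $T$ on functions of degree at most $r$ as follows. It sends a monomial to its average over all injective substitutions of new variables for those of its variables that lie in $Z$. The restriction of a uniformly random injection to a subset is again uniformly random. Hence the constraints that replace a given constraint contribute $r!$ times its image under $T$, and so $F_{I'}=r!\,T(F_I)$. No monomial of $F_I$ contains a variable of $Z$, so $T(F_I)=F_I$, proving the claim.

Thus $(I',r!\,k)$ is equivalent to $(I,k)$. To bound its size we argue as in \cite{CGJY12}. If its encoding has length at least $|D|^{n'}$, exhaustive search decides it in polynomial time. Otherwise its length is bounded by a function of $k$.

The last statement of the theorem follows from Lemma \ref{lem:when}(a).
\end{proof}

\begin{theorem}\label{thm:kernel2}
Let $\Gamma$ be a language over any finite domain. Then $\CSPA{\Gamma}$ has a kernel of total weight $O(k^2)$ in each of the following cases: $\rho$ is irrational; no predicate of $\Gamma$ is satisfied by a constant assignment; $\Gamma$ consists of one predicate.
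\end{theorem}
\begin{proof}
In the first two cases Theorem \ref{thm:sqrt} applies, by Lemma \ref{lem:when}(b). If $c\sqrt{w(I)}\ge k$, the answer is {\sc yes}. Otherwise $w(I)<k^2/c^2$, and we only delete the variables that occur in no constraint.

A single predicate either falls under the second case or is satisfied by a constant assignment. In the latter event $\rho=1$, and the answer is {\sc yes} exactly when $k=0$.
\end{proof}

We now come to the dichotomy. Its hardness part uses the fact that a one-sided predicate other than a pure conjunction is not supermodular. This is a special case of the known description of supermodular predicates (cf.\ \cite{Cre95,CCJK05}), and we include the short proof. We identify a Boolean assignment with the set of positions where it equals 1.

\begin{lemma}\label{lem:super}
If $f$ is one-sided and is not a pure conjunction, then there are assignments $a,b$ with $f(a)+f(b)>f(a\cap b)+f(a\cup b)$.
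\end{lemma}
\begin{proof}
Complementing all arguments preserves both the hypothesis and the conclusion, so assume that $f(\zero)=0$ and $f(\one)=1$. Let $a$ be an inclusion-minimal satisfying assignment; it is nonempty. As $f\ne\bigwedge_{i\in a}x_i$, one of two cases occurs.

If some $a'\supseteq a$ falsifies $f$, take $b=a'\setminus a$. Then the left side is at least 1 and the right side is 0. If some satisfying assignment $b$ does not contain $a$, then $f(a\cap b)=0$ by minimality. Then the left side is 2 and the right side is at most 1.
\end{proof}

\begin{theorem}\label{thm:dich}
Let $\Gamma$ be a Boolean language. If $\Gamma$ satisfies {\rm(C1)--(C4)}, then $\CSPA{\Gamma^*}$ is NP-complete even for $k=1$. Otherwise $\CSPA{\Gamma^*}$ can be solved in time $2^{O(k)}|I|^{O(1)}$.
\end{theorem}
\begin{proof}
Identifying variables does not change the values of a predicate at $\zero$ and $\one$. It turns pure conjunctions into pure conjunctions. Also, a complementary pair of assignments to the new predicate extends to a complementary pair for the old one. So each of the four conditions holds for $\Gamma$ if and only if it holds for $\Gamma^*$. From now on we work with $\Gamma^*$, and $\rho=\rho(\Gamma^*)$.

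\medskip
{\bf Case A:} \emph{{\rm(C1)} or {\rm(C2)} fails.} If (C1) fails, apply Lemma \ref{lem:when}(a) and Theorem \ref{thm:kernel1}. If (C2) fails, then $\rho=1$ and the answer is {\sc yes} exactly when $k=0$.

\medskip
In the remaining cases (C1) and (C2) hold. Then every predicate is either one-sided or satisfied by both constants, and one-sided predicates of both kinds exist. Identifying all their variables shows that $x$ and $\bar x$ belong to $\Gamma^*$, so $\rho\le1/2$. Choosing $\zero$ or $\one$ at random shows that $\rho=1/2$.

\medskip
{\bf Case B:} \emph{{\rm(C3)} fails.} Every one-sided predicate is satisfied by at least one assignment in each complementary pair, and hence by at least half of all assignments. Consider the strategy that outputs $\zero$ with probability $1/4$, outputs $\one$ with probability $1/4$, and otherwise outputs a uniformly random assignment. It satisfies every predicate with probability at least $1/2$. So it is optimal and full, and Theorem \ref{thm:kernel1} applies.

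\medskip
{\bf Case C:} \emph{{\rm(C4)} fails.} Let $w_2$ be the total weight of the constraints that are satisfied by both constants. On average, $\zero$ and $\one$ satisfy weight $(w(I)+w_2)/2$. If $w_2\ge2k$, the answer is therefore {\sc yes}.

Otherwise these constraints contain at most $2kr$ variables, and we try all assignments to those variables. In each branch, the constraints that are still undecided are pure conjunctions. These are optimized by a minimum cut, as in \cite{Cre95}. Take a source $s$, a sink $t$, and a node for each remaining variable; the source side of a cut will stand for the value 1. For each conjunction, of weight $\omega$, add a node $u$ and the following arcs.
\begin{itemize}
\item If its literals are positive, add an arc $su$ of capacity $\omega$, and arcs of infinite capacity from $u$ to its variables.
\item If its literals are negative, add an arc $ut$ of capacity $\omega$, and arcs of infinite capacity from its variables to $u$.
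\end{itemize}
For any placement of the variables, the cheapest cut has capacity equal to the falsified weight. Each branch therefore takes polynomial time.

\medskip
{\bf Case D:} \emph{All four conditions hold.} The problem is in NP. We reduce from {\sc Independent Set}.

Call a function \emph{realizable} if it equals $2F_J-w(J)$ for an instance $J$ of Max-CSP$(\Gamma^*)$. Sums of realizable functions are realizable. If $J$ realizes $\Phi$, then $(J,1)$ is a {\sc yes}-instance exactly when $\max\Phi\ge2$. We construct three gadgets.

\emph{Differences.} The constraints $u$ and $\bar u$ realize $2u-1$ and $1-2u$. Hence $2j(u-v)$ is realizable for all variables $u,v$ and all integers $j$.

\emph{Order penalties.} Take $f$ and $a$ as in (C3). Since $f$ is one-sided, $a$ is not constant. Substitute $u$ for the positions in $a$ and $v$ for the other positions. We obtain a one-sided predicate that is false whenever $u\ne v$, so it is $u\wedge v$ or $\bar u\wedge\bar v$. In the first case, two copies of it together with $\bar u$ and $\bar v$ realize
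\[
2(2uv-1)+(1-2u)+(1-2v)=-2|u-v| .
\]
The second case is symmetric. Adding $2(v-u)$, we see that $-4\max(u-v,0)$ is realizable.

\emph{Edges.} Take $f$ as in (C4), and $a,b$ as in Lemma \ref{lem:super}. Substitute $x$ for the positions in $a\setminus b$, $y$ for those in $b\setminus a$, $o$ for those in $a\cap b$, and $z$ for the rest. This gives a one-sided predicate $g(x,y,z,o)$ of $\Gamma^*$, in which $z$ or $o$ may be absent. Add to $2g-1$ whichever of $2z-1$ and $1-2z$ makes the sum vanish at both constant assignments. For $z=0$ and $o=1$, the sum has the form
\[
2(\alpha+\beta x+\beta'y-\gamma xy)
\]
with integers $\alpha,\beta,\beta',\gamma$, where $\gamma=f(a)+f(b)-f(a\cap b)-f(a\cup b)\ge1$. Now subtract $2\alpha(o-z)+2\beta(x-z)+2\beta'(y-z)$. We obtain a realizable function $N(x,y,z,o)$ that vanishes at both constant assignments and equals $-2\gamma xy$ when $z=0$ and $o=1$.

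Let $(H,\ell)$ be an instance of {\sc Independent Set} with $1\le\ell\le|V(H)|$. Use a variable $x_v$ for each vertex $v$, and two further variables $z$ and $o$. Put
\[
\Phi_0=2\sum_{v\in V(H)}(x_v-z)-2(\ell-1)(o-z)+\sum_{uv\in E(H)}N(x_u,x_v,z,o).
\]
The gadgets realize $\Phi_0$ by an instance of polynomially bounded total weight $M\ge1$, and $|\Phi_0|\le M$. Finally, let
\[
\Phi=\Phi_0-4M\sum_{v\in V(H)}\big(\max(z-x_v,0)+\max(x_v-o,0)\big).
\]
An instance realizing $\Phi$ can be built in polynomial time.

If the inequalities $z\le x_v\le o$ fail for some $v$, then $\Phi<0$. If they hold for all $v$ and $z=o$, then the assignment is constant and $\Phi=0$. The only other possibility is $z=0$ and $o=1$. Writing $X=\{v:x_v=1\}$, we then have
\[
\Phi=2\big(|X|-\gamma\,|E(H[X])|-\ell+1\big).
\]
Delete from $X$ one end of each edge of $H[X]$. This leaves an independent set of size at least $|X|-\gamma|E(H[X])|$. So the maximum of this quantity over $X$ is the independence number of $H$. Hence $\max\Phi\ge2$ if and only if $H$ has an independent set of size $\ell$.
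\end{proof}

The proof also shows exactly when the bound of Theorem \ref{thm:linear} holds for a Boolean language $\Gamma^*$ with $\rho<1$. If (C1) or (C3) fails, there is a full optimal strategy and the bound holds. If (C1)--(C3) hold, the function $-2\sum_{i<n}|x_i-x_{i+1}|$ is realizable. The corresponding instance has $n$ essential variables and $\sat(I)=w(I)/2$, so no such bound is possible.

\section{Discussion}\label{sec:disc}

Our dichotomy differs from Creignou's dichotomy \cite{Cre95} between polynomial and NP-hard cases of Boolean Max-CSP. Max-Cut is NP-hard and falls under Case A. The language $\{x\wedge y,\ \bar x\wedge\bar y,\ \bar x\vee y\vee z\}$ is also NP-hard and falls under Case C. Theorem \ref{thm:dich} shows that the hard problems above the tight bound are confined to the value $\rho=1/2$, attained by the two constant assignments. Assuming ${\rm P}\ne{\rm NP}$, it also shows that a problem $\CSPA{\Gamma^*}$ that is polynomial for $k=1$ is FPT.

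If repeated variables are forbidden, Theorem \ref{thm:kernel1} still settles every Boolean language with $\rho\ne1/2$, the case $\rho=1$ being trivial. It also settles every language with $\rho=1/2$ that has a full optimal strategy. We have not classified the remaining languages, and the convention does matter. For $\Gamma=\{x\vee y,\ \bar x\wedge\bar y\}$, setting each variable to 0 with probability $1/\sqrt2$ is a full optimal strategy. So $\CSPA{\Gamma}$ has a kernel with $O(k)$ variables, while $\CSPA{\Gamma^*}$ is NP-complete for $k=1$.

Over larger domains, Theorems \ref{thm:linear} and \ref{thm:sqrt} leave only the languages for which no optimal strategy is full and every optimal strategy has a flat profile. All of these have rational $\rho$, and their classification is open. We also do not know whether the languages of Case C have kernels with $O(k)$ variables. Finally, our constants are far from optimal, and it would be interesting to determine the best $c$ in Theorem \ref{thm:linear} in terms of $\Gamma$.

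\end{document}
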